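\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\Ext}[4]{\operatorname{Ext}^{#1}_{#2}(#3,#4)}
\newcommand{\Extv}[4]{\widehat{\operatorname{Ext}}{\vphantom E}^{#1}_{#2}(#3,#4)}
\newcommand{\Tor}[4]{\operatorname{Tor}_{#1}^{#2}(#3,#4)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\col}{\colon}
\newcommand{\dd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
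\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\title[Lescot's invariant of local rings]{Lescot's invariant of local rings\\ can be infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an arbitrary field $k$, a Koszul algebra $R$ with radical cube zero and a cyclic $R$-module $M$ are constructed such that, for every syzygy $N$ of $M$, the natural map from $\Ext{}RkN$ to stable cohomology has a non-zero kernel. This gives a negative answer to Lescot's question of whether the invariant $\sigma(R)$ is always finite. In addition, $\sigma(S[z]/(z^2))$ is computed for every local ring $S$ with residue field $k$; it is finite precisely when $\Ext{}SkS$ is finitely generated over $\Ext{}Skk$.
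\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring, $\fm$ is its maximal ideal, and $k=R/\fm$. For a finite $R$-module $M$ with minimal free resolution $G$, we write $\Omega^nM$ for the $n$th syzygy and $\pi_n\col G_n\to\Omega^nM$ for the canonical surjection.

Our main goal is to prove:

\begin{Theorem}
For every field $k$ there exist a Koszul $k$-algebra $(R,\fm,k)$ with $\fm^3=0$ and a cyclic $R$-module $M$ with $\fm^2M=0$, such that
\[
\Ext{2n+1}Rk{\pi_n}\ne0\quad\text{for every}\quad n\ge0\,.
\]
\end{Theorem}

In 1986 Lescot \cite{Le2} introduced an invariant $\sigma(R)$, which governs the Bass numbers of syzygies, and asked whether it is always finite. As reformulated by Iyengar, Maitra, and Tribone \cite{IMT}, the question calls for an integer $n$ such that $\Ext{}Rk{\Omega^nM}$ embeds into stable cohomology for every finite module $M$. The theorem shows that such an $n$ need not exist, even if it is allowed to depend on $M$. Neither the exponent $3$ nor the exponent $2$ can be lowered. The cases in which the answer was known are listed at the end of Section~1.

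The proof starts from an argument of Avramov and Iyengar \cite{AI}: classes that come from modules of finite projective dimension vanish in stable cohomology, while over a singular ring no non-zero class in $\Ext{}Rkk$ does. In Section~2 this is used to track the classes that vanish stably over a trivial extension, by means of the base ring alone. The example is worked out in Section~3. In Section~4 we compute $\sigma$ for the ring of dual numbers over any local ring, and also answer the question in \cite{IMT} on the finite generation of $\Ext{}RkR$.

\section{Unstable classes}
\label{sec:unstable}

Here we set up the filtration on which all later arguments rest. Complexes are graded homologically, $\Sigma$ denotes the shift, and $G_{<n}$ is the subcomplex of $G$ formed by its components of degree less than $n$. We fix a minimal free resolution $F$ of $k$, and for a complex $C$ we let $\Ext{}RkC$ denote the cohomology of $\Hom_R(F,C)$.

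\begin{chunk}
\label{ch:stable}
Let $M$ be a finite $R$-module and $G$ its minimal free resolution. The homomorphisms $F\to G$ with finitely many non-zero components form the subcomplex $\bigcup_n\Hom_R(F,G_{<n})$ of $\Hom_R(F,G)$. The cohomology of the quotient complex is Vogel's \emph{stable cohomology} $\Extv{}RkM$; see \cite{Go,AV}. Set
\begin{align*}
U(M)&=\Ker\big(\Ext{}RkM\to\Extv{}RkM\big)\,,\\
U_n(M)&=\Img\big(\Ext{}Rk{G_{<n}}\to\Ext{}RkM\big)\,.
\end{align*}
The elements of $U(M)$ are said to be \emph{unstable}. Homology commutes with directed unions, so these graded vector spaces satisfy
\[
0=U_0(M)\subseteq U_1(M)\subseteq\cdots\quad\text{and}\quad U(M)=\bigcup_{n\ge0}U_n(M)\,.
\]
\end{chunk}

\begin{chunk}
\label{ch:lescot}
Let $E$ be an injective envelope of $k$. Lescot \cite{Le2} defines $W(M)$ to be the image of the map
\[
\Tor{}RkM\otimes_k\Tor{}Rk{\Hom_R(M,E)}\lra\Tor{}RkE
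\]
induced by evaluation, and sets
\[
\sigma(R)=\inf\{n\ge0\mid W(\Omega^nM)=0\text{ for every finite $R$-module $M$}\}\,.
\]
By Matlis duality, $W(M)=0$ holds if and only if $U(M)=0$; see \cite{IMT}. We work with the second condition.
\end{chunk}

\begin{chunk}
\label{ch:AI}
Assume that $R$ is singular, that is, not regular. If $V$ is a finite $R$-module with $\fm V=0$, then $U(V)=0$. As a consequence, $\Ext{}Rk\beta=0$ holds for every map $\beta\col N\to V$ with $N$ of finite projective dimension. This is \cite[Theorem 2.1]{AI} and its proof, which builds on \cite[Theorem 6]{Ma}.

Taking for $\beta$ the surjection $R\to k$, one sees that $\Ext{}Rk\fm\to\Ext{}RkR$ is surjective.
\end{chunk}

The next lemma allows us to transport such surjections from $R$ to finite free complexes.

\begin{lemma}
\label{lem:tensor}
Let $C$ be a bounded complex of $R$-modules and $P$ a bounded complex of finite free $R$-modules. There is an isomorphism
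\[
\Ext{}Rk{C\otimes_RP}\cong\Ext{}RkC\otimes_k\HH(k\otimes_RP)\,,
\]
natural in $P$, and natural in $C$ for morphisms in the derived category.
\end{lemma}

\begin{proof}
If $C\to I$ is an injective resolution, then so is $C\otimes_RP\to I\otimes_RP$. The hypothesis on $P$ gives $\Hom_R(k,I\otimes_RP)\cong\Hom_R(k,I)\otimes_k(k\otimes_RP)$. Now take homology and apply the K\"unneth formula.
\end{proof}

\begin{proposition}
\label{prop:syzygy}
For all $n,j\ge0$ there are exact sequences
\begin{gather*}
0\lra U_n(M)\lra U_{n+j}(M)\lra U_j(\Omega^nM)\lra0\,,\\
0\lra U_n(M)\lra U(M)\lra U(\Omega^nM)\lra0\,,
\end{gather*}
in which the surjections raise cohomological degrees by $n$. Furthermore, $U_1(\Omega^nM)$ is the image of $\Ext{}Rk{\pi_n}$.
\end{proposition}

\begin{proof}
The complex $G/G_{<n}$ is the $n$th shift of a minimal free resolution of $\Omega^nM$. Thus $G\to G/G_{<n}$ induces a map $\delta\col\Ext{}RkM\to\Ext{}Rk{\Omega^nM}$ of degree $n$, with kernel $U_n(M)$. As $G$ is minimal, Lemma \ref{lem:tensor} with $C=R$ shows that
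\[
\Ext{}Rk{G_{<n+j}}\lra\Ext{}Rk{G_{<n+j}/G_{<n}}
\]
is surjective, so $\delta$ maps $U_{n+j}(M)$ onto $U_j(\Omega^nM)$. This gives the first sequence, and the second one is the union over $j$. The last assertion holds by definition.
\end{proof}

\begin{notes}
\label{notes:1}
Lescot proved that $W(k)=0$ when $R$ is singular \cite{Le1}, and that $\sigma(R)$ is finite when $R$ is Gorenstein or Golod \cite{Le2}. The filtration in \ref{ch:stable} and the second sequence in Proposition \ref{prop:syzygy} come from \cite[Section 3]{IMT}. That paper proves the finiteness of $\sigma(R)$ for generalized Golod rings, absolutely Koszul algebras, Veronese subrings of polynomial rings, rings with $\edim R-\depth R\le3$, and rings whose Ext algebra is coherent. It leaves open whether $W(\Omega^nM)$ vanishes for large $n$ when $M$ is fixed.

In another direction, Ferraro \cite{Fe2} has extended the vanishing theorem of \cite{AI} to modules of finite Gorenstein dimension over non-Gorenstein rings.
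\end{notes}

\section{Trivial extensions}
\label{sec:trivial}

In this section $(S,\fn,k)$ is a local ring, $X$ is a finite $S$-module, and $R=S\ltimes X$ is the ring $S\oplus X$ in which $X^2=0$. We use the canonical maps $S\to R\to S$ to view $R$-modules as $S$-modules, and $S$-modules as $R$-modules.

\begin{chunk}
\label{ch:restriction}
For each complex $C$ of $R$-modules, restriction along $S\to R$ gives a natural map $\Ext{}RkC\to\Ext{}SkC$. It is surjective when $XC=0$, for then restriction along $R\to S$ provides a right inverse.
\end{chunk}

\begin{lemma}
\label{lem:retract}
If $\gamma$ is a homomorphism of $S$-modules with $\Ext{}Sk\gamma=0$, then $\Ext{}Rk\gamma=0$.
\end{lemma}

\begin{proof}
Let $Q$ be a free resolution of $S$ over $R$. There are quasi-isomorphisms
\[
S\otimes_RF\longleftarrow Q\otimes_RF\lra Q\otimes_Rk\,.
\]
We view them as morphisms of complexes of $S$-modules through $S\to R$; on $S\otimes_RF$ this gives back the original action of $S$. As $\fn$ annihilates $Q\otimes_Rk$, in the derived category of $S$ we get $S\otimes_RF\cong\bigoplus_{i\ge0}\Sigma^ik^{c_i}$ for suitable $c_i$. For each $S$-module $N$ one has $\Hom_R(F,N)=\Hom_S(S\otimes_RF,N)$, whence isomorphisms
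\[
\Ext nRkN\cong\bigoplus_{i=0}^n\Ext{n-i}SkN^{c_i}
\]
that are natural in $N$.
\end{proof}

\begin{chunk}
\label{ch:data}
Choose an ideal $\fb\subseteq\fn$ and a surjective $S$-linear map $e\col X\to k$. Since $\fb X\subseteq\Ker(e)$, the subgroup $\fb\oplus\Ker(e)$ is an ideal of $R$. Set
\[
M=R/(\fb\oplus\Ker(e))\,.
\]
As an $S$-module $M$ is $(S/\fb)\oplus k$. Restriction, followed by the projection onto the second summand, defines a degree-preserving map
\[
\rho\col\Ext{}RkM\lra\Ext{}SkM\lra\Ext{}Skk\,.
\]

Let $K$ be a minimal free resolution of $S/\fb$ over $S$, with $K_0=S$. The map $e$, placed in degree $0$, is a morphism of complexes $X\otimes_SK\to k$. Set
\[
V_n=\Img\big(\Ext{}Sk{X\otimes_SK_{<n}}\to\Ext{}Skk\big)\,.
\]
\end{chunk}

The spaces $V_n$ are defined without reference to $R$. The next theorem shows that they detect the filtration of $U(M)$.

\begin{theorem}
\label{thm:trivial}
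In the notation of \emph{\ref{ch:data}}, assume that there is an ideal $\fa\subseteq\fb$ such that $\fa X=0$ and the map $\Ext{}SkS\to\Ext{}Sk{S/\fa}$ is zero.

For every $n\ge0$ there is then an equality
\[
\rho(U_n(M))=V_n\,.
\]
\end{theorem}

\begin{proof}
We may assume $n\ge1$. Let $G$ be a minimal free resolution of $M$ over $R$, with $G_0=R$.

As $\fb M=0$, the surjection $R\to M$ defines a morphism $R\otimes_SK_{<n}\to M$. It lifts to a morphism into $G$, whose image lies in $G_{<n}$ for degree reasons. Therefore the composition
\[
X\otimes_SK_{<n}\lra R\otimes_SK_{<n}\lra M
\]
maps $\Ext{}Rk{X\otimes_SK_{<n}}$ into $U_n(M)$. Following this composition by the projection $M\to k$ yields the morphism that defines $V_n$. By \ref{ch:restriction}, every class in $\Ext{}Sk{X\otimes_SK_{<n}}$ is the restriction of a class over $R$, so we obtain $V_n\subseteq\rho(U_n(M))$.

For the reverse inclusion, note that $\fa$ is an ideal of $R$, because $\fa X=0$, and that $R/(\fa\oplus X)=S/\fa$. The surjection $R\to S/\fa$ factors through $S\to S/\fa$, so by the hypothesis and Lemma \ref{lem:retract} it induces zero on $\Ext{}Rk-$. Thus $\Ext{}Rk{\fa\oplus X}\to\Ext{}RkR$ is surjective. By Lemma \ref{lem:tensor}, so is the map
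\[
\Ext{}Rk{\fa\otimes_RG_{<n}}\oplus\Ext{}Rk{X\otimes_RG_{<n}}\lra\Ext{}Rk{G_{<n}}\,.
\]
The composition $\fa\otimes_RG_{<n}\to G_{<n}\to M$ is zero, since $\fa M=0$. It follows that $U_n(M)$ is the image of $\Ext{}Rk{X\otimes_RG_{<n}}$, and hence that
\[
\rho(U_n(M))\subseteq\Img\big(\Ext{}Sk{X\otimes_RG_{<n}}\to\Ext{}Skk\big)\,,
\]
where the morphism $X\otimes_RG_{<n}\to k$ is given by $e$ in degree $0$.

The complex of free $S$-modules $\ov G=S\otimes_RG$ has $\ov G_0=S$ and $\HH_0(\ov G)=M/XM=S/\fb$. There is thus a morphism $\ov G\to K$ that is the identity in degree $0$. It gives a factorization
\[
X\otimes_RG_{<n}=X\otimes_S\ov G_{<n}\lra X\otimes_SK_{<n}\lra k\,,
\]
which shows that the image displayed above is contained in $V_n$.
\end{proof}

When $S$ is singular, \ref{ch:AI} says that the vanishing condition in the theorem holds for $\fa=\fn$. We need a smaller ideal, and obtain one by applying \ref{ch:AI} twice.

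\begin{proposition}
\label{prop:product}
Let $(S',\fn',k)$ and $(S'',\fn'',k)$ be singular local algebras of finite rank over $k$. For $S=S'\otimes_kS''$ and $\fa=\fn'\otimes_k\fn''$ the map $\Ext{}SkS\to\Ext{}Sk{S/\fa}$ is zero.
\end{proposition}

\begin{proof}
The K\"unneth formula identifies the map $\Ext{}Sk\fa\to\Ext{}SkS$ with
\[
\Ext{}{S'}k{\fn'}\otimes_k\Ext{}{S''}k{\fn''}\lra\Ext{}{S'}k{S'}\otimes_k\Ext{}{S''}k{S''}\,.
\]
This is a tensor product of surjective maps, by \ref{ch:AI}.
\end{proof}

\begin{notes}
The use of trivial extensions to pass homological properties from a module to a ring goes back to Gulliksen \cite{Gu}. Lemma \ref{lem:retract} is a form of the familiar fact that a ring retraction is a large homomorphism in the sense of Levin \cite{Lv}.

The space $V_1$ is the image of $\Ext{}Ske$, which is a component of the map $\Ext{}SkX\to\Ext{}Sk{X/\fn X}$. This is the map shown in \cite{AI} to vanish when $S$ is singular and $X$ has finite projective dimension. In the next section $X$ is chosen so that $V_1$ is a right ideal with infinitely many generators.
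\end{notes}

\section{Rings with radical cube zero}
\label{sec:example}

In this section $k$ is an arbitrary field.

\begin{chunk}
\label{ch:example}
Let $S$ be the standard graded algebra
\[
S=\frac{k[x_1,x_2,x_3]}{(x_1,x_2,x_3)^2}\otimes_k\frac{k[y_1,y_2]}{(y_1,y_2)^2}\,.
\]
Its maximal ideal $\fn$ satisfies $\fn^3=0$, and the six products $x_iy_j$ form a basis of $\fn^2$.

Let $X$ be the graded vector space with basis $z_0,z_1,z_2,z_3$ in degree $0$ and $f_1,f_2$ in degree $1$. Define an action of the variables by
\begin{equation}
\label{eq:action}
y_2z_0=x_1z_1=y_1z_2=x_3z_3=f_1\quad\text{and}\quad y_1z_1=x_2z_2=f_2\,,
\end{equation}
all other products of a variable and a basis element being zero. Every product of two variables acts as zero, so $X$ is a graded $S$-module with $\fn^2X=0$.

Let $e\col X\to k$ be the coefficient of $z_0$, and set $\fb=(x_1+y_1)+\fn^2$. The ring and the module from \ref{ch:data} are then
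\[
R=S\ltimes X\quad\text{and}\quad M=R/\big((x_1+y_1,z_1,z_2,z_3)+\fm^2\big)\,.
\]
We grade $R$ so that the nine elements $x_i,y_j,z_l$ have degree $1$.
\end{chunk}

The theorem stated in the introduction is contained in the next one.

\begin{theorem}
\label{thm:main}
The ring $R$ in \emph{\ref{ch:example}} is a Koszul algebra with Hilbert series $1+9t+8t^2$. The module $M$ has length $6$, and satisfies
\[
\Ext{2n+1}Rk{\pi_n}\ne0\quad\text{for every}\quad n\ge0\,.
\]
In particular, $W(\Omega^nM)\ne0$ holds for every $n\ge0$, and $\sigma(R)=\infty$.
\end{theorem}

The proof depends on a computation of the spaces $V_n$, carried out in two lemmas.

\begin{chunk}
\label{ch:koszul}
The algebra $S$ is Koszul, being a tensor product of algebras with square-zero maximal ideals. Its quadratic dual is
\[
A=k\langle a_1,a_2,a_3,b_1,b_2\rangle/(a_ib_j+b_ja_i\mid 1\le i\le3\,,\ 1\le j\le2)\,.
\]
The products $uv$, with $u$ a word in the $a_i$ and $v$ a word in the $b_j$, form a basis of $A$. We call it the \emph{standard basis}.

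Priddy's complex is a minimal free resolution of $k$ over $S$, whose $j$th term is $S\otimes_k\Hom_k(A^j,k)$; see \cite[Chapter 2]{PP}. Let $C$ be a bounded complex of $S$-modules. Using this resolution, and adjusting signs on the spaces $A^j$, we identify $\Ext{}SkC$, naturally in $C$, with the homology of $C\otimes_kA$ under the differential
\begin{gather*}
d(c\otimes w)=\dd(c)\otimes w+(-1)^i\,\Phi(c\otimes w)\quad\text{for}\quad c\in C_i\,,\quad\text{where}\\
\Phi(c\otimes w)=\sum_{l=1}^3x_lc\otimes a_lw+\sum_{l=1}^2y_lc\otimes b_lw\,.
\end{gather*}
In particular, $\Ext{}Skk=A$, and each $V_n$ is a graded right ideal of $A$.
\end{chunk}

\begin{lemma}
\label{lem:V1}
There is an equality $V_1=\sum_{n\ge0}(a_1a_2)^na_3A$.
\end{lemma}

\begin{proof}
The elements $f_i\otimes w$ of $X\otimes_kA$ are cycles, and $e$ maps them to zero. By \eqref{eq:action}, the element $z_0\otimes p+z_1\otimes q+z_2\otimes r+z_3\otimes s$ is a cycle if and only if
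\[
b_2p+a_1q+b_1r+a_3s=0\quad\text{and}\quad b_1q+a_2r=0\,.
\]
So $V_1$ consists of those $p\in A$ for which these equations have a solution.

The standard basis shows that $b_1q\in a_2A$ implies $q\in a_2A$, and that left multiplication by $a_2$ is injective. The solutions of the second equation are therefore $q=a_2h$ and $r=b_1h$, with $h\in A$. Hence $p$ lies in $V_1$ if and only if
\begin{equation}
\label{eq:cycle}
b_2p+(a_1a_2+b_1^2)h+a_3s=0\quad\text{for some}\quad h,s\in A\,.
\end{equation}

Set $I=(a_1a_2+b_1^2)A+a_3A$. The element $b_1^2$ commutes with each $a_i$, so $(a_1a_2)^n-(-b_1^2)^n$ lies in $(a_1a_2+b_1^2)A$, and $(-b_1^2)^na_3$ lies in $a_3A$. It follows that $(a_1a_2)^na_3$ is in $I$, and then so is $b_2(a_1a_2)^na_3=-(a_1a_2)^na_3b_2$. This proves that $(a_1a_2)^na_3$ is in $V_1$.

Conversely, assume that \eqref{eq:cycle} holds. Let $T$ be the subalgebra $k\langle a_1,a_2,a_3\rangle$ of $A$, and set $J=\sum_{n\ge0}(a_1a_2)^na_3T$. Every $w\in A$ can be written uniquely as $\sum_vw_vv$, where $v$ ranges over the words in $b_1,b_2$ and $w_v\in T$. Let $w\mapsto\ov w$ denote the automorphism of $A$ that changes the sign of each generator. Fix $v$ and set $v(i)=b_1^{2i}b_2v$. Comparing the coefficients of $v(i)$ in \eqref{eq:cycle}, we get
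\begin{align*}
\ov{p_v}&=-a_1a_2h_{v(0)}-a_3s_{v(0)}\,,\\
h_{v(i-1)}&=-a_1a_2h_{v(i)}-a_3s_{v(i)}\quad\text{for}\quad i\ge1\,.
\end{align*}
One has $h_{v(i)}=0$ for $i\gg0$, as well as $a_1a_2J\subseteq J$ and $a_3T\subseteq J$. Descending induction on $i$ gives $h_{v(i)}\in J$ for all $i$, and then $\ov{p_v}\in J$. As $\ov J=J$, we conclude that $p$ lies in $JA$.
\end{proof}

\begin{lemma}
\label{lem:Vn}
For each $m\ge0$ there are $k$-linear maps $\Delta_0,\dots,\Delta_m\col A\to A$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item One has $V_{m+1}=\sum_{i=0}^m\Delta_i(V_1)$.
\item If $w$ is a word in the generators of $A$, then $\Delta_i(w)=\sum\pm w'$. Here the sum has one term for each choice of $i$ positions in $w$ that are occupied by $a_1$ or $b_1$, and $w'$ is the word left after deleting the letters in those positions.
\end{enumerate}
\end{lemma}

\begin{proof}
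We first replace $K$ by its linear strand. Choose $K$ graded, and write $(K_i)_j$ for the component of $K_i$ of degree $j$. By minimality $(K_i)_j=0$ for $j<i$. The modules $L_i=S\cdot(K_i)_i$ are free direct summands of the $K_i$, and form a subcomplex $L$.

The differential maps $(K_1)_1$ bijectively onto $\fb_1=k(x_1+y_1)$. For $i\ge2$ it maps $(K_i)_i$ bijectively onto the space of cycles in $S_1\cdot(K_{i-1})_{i-1}$. Let $x$ be a linear form in the $x_l$ and $y$ a linear form in the $y_l$. One has
\[
(x+y)(x_1\pm y_1)=\pm xy_1+x_1y\,,
\]
and this is zero precisely when $x+y$ is a scalar multiple of $x_1\mp y_1$. By induction, each $L_i$ has rank one, and in suitable bases
\[
\dd^L_{i+1}=x_1+(-1)^iy_1\quad\text{for}\quad i\ge0\,.
\]

Assign weight $j-i$ to the elements of $(X\otimes_SK_i)_j\otimes_kA$. The differential $d$ from \ref{ch:koszul} raises weights by one, so the component of weight zero of a cycle is again a cycle. This component lies in the subcomplex $(X\otimes_SL)\otimes_kA$, and the map to $A$ induced by $e$ vanishes in all other weights. Consequently, $V_{m+1}$ is the image in $A$ of the cycles of $(X\otimes_SL_{<m+1})\otimes_kA$.

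We identify the latter complex with $X\otimes_kA^{\oplus(m+1)}$, whose elements are columns $\zeta=(\zeta_0,\dots,\zeta_m)$ with $\zeta_i\in X\otimes_kA$. The map to $A$ extracts the coefficient of $z_0$ in $\zeta_0$. With the convention $\zeta_{m+1}=0$, the differential is
\[
(d\zeta)_i=(-1)^i\Phi(\zeta_i)+(x_1+(-1)^iy_1)\zeta_{i+1}\,.
\]
Let $D$ and $N$ be the square matrices, indexed by $0,\dots,m$, whose only non-zero entries are $D_{i,i}=(-1)^i$ and $N_{i,i+1}=1$. Then $d=\sum_lx_l\otimes\alpha_l+\sum_ly_l\otimes\beta_l$, where
\[
\alpha_1=a_1D+N\,,\quad\alpha_2=a_2D\,,\quad\alpha_3=a_3D\,,\quad\beta_1=b_1D+DN\,,\quad\beta_2=b_2D\,.
\]
From $D^2=1$ and $DN=-ND$ we get, with Kronecker's symbol $\delta_{ij}$,
\begin{align*}
\alpha_i\beta_j+\beta_j\alpha_i
&=(a_ib_j+b_ja_i)D^2+\delta_{j1}a_i(N+DND)\\
&\qquad+\delta_{i1}b_j(ND+DN)+\delta_{i1}\delta_{j1}(ND+DN)N=0\,.
\end{align*}
Thus $a_i\mapsto\alpha_i$ and $b_j\mapsto\beta_j$ define a homomorphism of $k$-algebras $\Delta$ from $A$ to the algebra of square matrices of size $m+1$ over $A$. Let $\Delta_i(w)$ be the entry of $\Delta(w)$ in position $(0,i)$.

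Let $w$ be a word, and expand $\Delta(w)$ as a product of the matrices $\alpha_l$ and $\beta_l$. A term contributes to position $(0,i)$ precisely when the summand $N$ or $DN$ is chosen in exactly $i$ of the factors. This proves (2).

Let $\varepsilon_0,\dots,\varepsilon_m$ be the standard basis columns, and consider the $k$-linear map
\[
\Psi\col A^{\oplus(m+1)}\lra A^{\oplus(m+1)}\quad\text{with}\quad\Psi(w_0,\dots,w_m)=\sum_{i=0}^m\Delta(w_i)\varepsilon_i\,.
\]
The matrix $\Delta(w)$ is upper triangular, and its diagonal entries are alternately $w$ and $\ov w$. Hence $\Psi$ is bijective. It transforms left multiplication by $a_l$ and $b_l$ into left multiplication by $\alpha_l$ and $\beta_l$, so
\[
d\circ(X\otimes\Psi)=(X\otimes\Psi)\circ\Phi^{\oplus(m+1)}\,.
\]
The cycles of $d$ are therefore the elements $\zeta=(X\otimes\Psi)(\xi_0,\dots,\xi_m)$, where each $\xi_i$ is a cycle in $X\otimes_kA$. If $p_i$ is the coefficient of $z_0$ in $\xi_i$, then the coefficient of $z_0$ in $\zeta_0$ is $\sum_i\Delta_i(p_i)$. The $p_i$ range independently over $V_1$, so (1) holds.
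\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
We claim that for each $n\ge0$ one has
\begin{equation}
\label{eq:claim}
a_2^na_3\in V_{n+1}\smallsetminus V_n\,.
\end{equation}

The word $(a_1a_2)^na_3$ is in $V_1$, by Lemma \ref{lem:V1}, and it contains the letter $a_1$ exactly $n$ times. Lemma \ref{lem:Vn} with $m=n$ shows that $\Delta_n((a_1a_2)^na_3)=\pm a_2^na_3$ is in $V_{n+1}$.

As $V_0=0$, for the other half of the claim we may assume $n\ge1$. The space $V_1$ is spanned by words $w$ that begin with $(a_1a_2)^la_3$ for some $l\ge0$. Let $w'$ be obtained from such a word by deleting $i$ letters, each equal to $a_1$ or $b_1$. Up to sign, $w'$ is an element of the standard basis, and it can be $a_2^na_3$ only if it is spelled that way. In that case, comparing the letters that precede the first occurrence of $a_3$, we see that $l=n$ and that all $n$ letters $a_1$ in this initial segment were deleted; hence $i\ge n$. By Lemma \ref{lem:Vn} with $m=n-1$, the space $V_n$ thus lies in the span of the standard basis elements other than $a_2^na_3$. This establishes \eqref{eq:claim}.

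The ideal $\fa=\fn^2$ satisfies the hypotheses of Theorem \ref{thm:trivial}, due to Proposition \ref{prop:product}. That theorem and \eqref{eq:claim} show that $U_{n+1}(M)/U_n(M)$ is non-zero in degree $n+1$. By Proposition \ref{prop:syzygy}, the image of $\Ext{}Rk{\pi_n}$ is then non-zero in degree $2n+1$. This image is contained in $U(\Omega^nM)$, so \ref{ch:lescot} yields $W(\Omega^nM)\ne0$ and $\sigma(R)=\infty$.

The Hilbert series of $R$ and the length of $M$ can be read off \ref{ch:example}. To see that $R$ is Koszul, present it as a quotient of the polynomial ring on the $x_i,y_j,z_l$. Use a reverse lexicographic order in which $x_3$ is the smallest variable and $x_2$ is the next one. In view of \eqref{eq:action}, every monomial of degree $2$ is the initial term of a relation, except for the six monomials $x_iy_j$ and the monomials $x_2z_2$ and $x_3z_3$. Each of these eight is the product of one of the $x_i$ and a variable that is not among the $x_i$, so no monomial of degree $3$ has all its quadratic divisors among them. The relations of $R$ thus have a Gr\"obner basis of quadrics, which implies that $R$ is Koszul; see \cite[Chapter 4]{PP}.
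\end{proof}

\begin{remark}
\label{rem:sharp}
The Loewy lengths of $R$ and $M$ are the least possible. Indeed, over a regular ring high syzygies are zero, so let $(R,\fm,k)$ be any singular local ring and $M$ a finite $R$-module. If $\fm^2=0$, then $\fm$ annihilates $\Omega^1M$, whence $\sigma(R)\le1$ by \ref{ch:AI}. If $\fm M=0$, then \ref{ch:AI} and Proposition \ref{prop:syzygy} give $U(\Omega^nM)=0$ for all $n$.
\end{remark}

Lescot's interest in $\sigma(R)$ came from Bass numbers, $\mu^i_R(N)=\rank_k\Ext iRkN$. Write $\beta^R_n(M)$ for the rank of $G_n$. When $W(\Omega^nM)=0$, one has
\[
\mu^i_R(\Omega^{n+1}M)=\mu^{i-1}_R(\Omega^nM)+\beta^R_n(M)\,\mu^i_R(R)\quad\text{for all }i\,;
\]
see \cite{Le2,IMT}. For the module constructed above this recursion never takes hold:

\begin{corollary}
\label{cor:bass}
With $R$ and $M$ as in \emph{\ref{ch:example}}, for every $n\ge0$ there is an inequality
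\[
\mu^{2n+1}_R(\Omega^{n+1}M)<\mu^{2n}_R(\Omega^nM)+\beta^R_n(M)\,\mu^{2n+1}_R(R)\,.
\]
\end{corollary}

\begin{proof}
Let $r^i$ be the rank of $\Ext iRk{\pi_n}$. The cohomology exact sequence defined by $0\to\Omega^{n+1}M\to G_n\to\Omega^nM\to0$ gives
\[
\mu^i_R(\Omega^{n+1}M)=\mu^{i-1}_R(\Omega^nM)+\beta^R_n(M)\,\mu^i_R(R)-r^{i-1}-r^i\,,
\]
and $r^{2n+1}$ is positive by Theorem \ref{thm:main}.
\end{proof}

Examples exist in all dimensions and all characteristics, including mixed ones:

\begin{corollary}
\label{cor:dimension}
Every regular local ring $\Lambda$ has a local algebra $R'$, free of rank $18$ as a $\Lambda$-module, with a cyclic module $M'$ such that $W(\Omega^nM')\ne0$ for all $n\ge0$.
\end{corollary}

\begin{proof}
Let $k$ be the residue field of $\Lambda$, let $\boldsymbol t$ be a regular system of parameters, and set $d=\dim\Lambda$. Define $R'$ and $M'$ by the generators and relations of $R$ and $M$ in \ref{ch:example}, with coefficients in $\Lambda$. Both are free over $\Lambda$, and reduce modulo $\boldsymbol t$ to $R$ and $M$. Thus the syzygies of $M'$ are free over $\Lambda$, and the maps $\pi'_n$ defined by $M'$ reduce to the maps $\pi_n$ defined by $M$.

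For finite $R'$-modules $N$ on which $\boldsymbol t$ is regular, Rees's isomorphism
\[
\Ext{i+d}{R'}kN\cong\Ext iRk{N/\boldsymbol tN}
\]
is natural in $N$. So Theorem \ref{thm:main} gives $\Ext{2n+1+d}{R'}k{\pi'_n}\ne0$.
\end{proof}

\begin{notes}
Tensor products of two algebras with square-zero maximal ideals were used by Roos \cite{Ro} to exhibit Koszul algebras with badly behaved modules. The failure of coherence behind Lemma \ref{lem:V1} is the counterpart, for algebras, of a phenomenon in products of free groups that goes back to Stallings \cite{St}. It does not by itself make $\sigma$ infinite, since $\sigma$ is finite for these tensor products; see \cite[Section 5]{IMT}.

The homomorphism $\Delta$ is modeled on the coproduct of $\Ext{}Skk$. The role of that coproduct for unstable classes is brought out in \cite{Fe1,IMT}.

Theorem \ref{thm:main} shows that the result of \cite{IMT} on absolutely Koszul algebras does not extend to Koszul algebras. Taken together with \cite{IMT}, it also places the least value of $\edim R-\depth R$ for which $\sigma(R)$ can be infinite between $4$ and $9$. We have not determined that value.
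\end{notes}

\section{Dual numbers}
\label{sec:dual}

Composition turns $\Ext{}RkR$ into a graded right module over $\Ext{}Rkk$. The following bound is proved in \cite{IMT}; we include a short argument.

\begin{proposition}
\label{prop:bound}
Let $(R,\fm,k)$ be a local ring. If $\Ext{}RkR$ is generated by elements of degree less than $n$, then $U(\Omega^nM)=0$ for every finite $R$-module $M$.
\end{proposition}

\begin{proof}
The generators define a morphism $Y\to R$ in the derived category, where $Y$ is a finite direct sum of complexes $\Sigma^{-j}k$ with $j<n$, such that $\Ext{}RkY\to\Ext{}RkR$ is surjective. Let $G$ be a minimal free resolution of $M$ and fix $m\ge n$. By Lemma \ref{lem:tensor}, the space $U_m(M)$ is the image of the map induced by
\[
Y\otimes_RG_{<m}\lra G_{<m}\lra M\,.
\]
As $G$ is minimal, $Y\otimes_RG_{<m}$ is the direct sum of $Y\otimes_RG_{<n}$ and of complexes $\Sigma^hk$ with $h>0$. Every morphism from such a $\Sigma^hk$ to $M$ is zero, so $U_m(M)=U_n(M)$. Now apply Proposition \ref{prop:syzygy}.
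\end{proof}

In conjunction with Theorem \ref{thm:main}, this yields:

\begin{corollary}
\label{cor:fg}
For the ring $R$ in \emph{\ref{ch:example}}, the module $\Ext{}RkR$ is not finitely generated over $\Ext{}Rkk$. \qed
\end{corollary}

After adjoining an element of square zero, the converse of the proposition holds as well, and it can be tested on a single module.

\begin{theorem}
\label{thm:dual}
Let $(S,\fn,k)$ be a local ring, set $R=S[z]/(z^2)$, and let $F$ be a minimal free resolution of $k$ over $R$.

For each integer $n\ge1$ the following conditions are equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item $\Ext{}SkS$ is generated over $\Ext{}Skk$ in degrees less than $n$.
\item $\Ext{}RkR$ is generated over $\Ext{}Rkk$ in degrees less than $n$.
\item $U(\Omega^nM)=0$ for every finite $R$-module $M$.
\item $U(\Omega^nC)=0$ for the module $C=\Coker\Hom_R(\dd^F_n,R)$.
\end{enumerate}
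\end{theorem}

\begin{proof}
Grade $R$ by placing $S$ in degree $0$ and $z$ in degree $1$. We refer to the gradings this induces on Ext and Tor as \emph{internal}. The isomorphism in Lemma \ref{lem:tensor} respects them, as its proof applies to graded injective resolutions.

Let $F^S$ be a minimal free resolution of $k$ over $S$, and let $Q$ be the resolution of $S$ over $R$ with $Q_i=R(-i)$ and differentials $z$. We may take $F=F^S\otimes_SQ$; thus $F$ is zero in negative internal degrees. Set $\cE=\Ext{}RkR$. The inclusion of $zR=\Hom_R(S,R)$ into $\Hom_R(Q,R)$ is a quasi-isomorphism, and $\Hom_R(F,R)\cong\Hom_S(F^S,\Hom_R(Q,R))$. It follows that the composition
\begin{equation}
\label{eq:socle}
\Ext{}SkS\cong\Ext{}Sk{zR}\lra\Ext{}Rk{zR}\lra\cE
\end{equation}
is bijective. In particular, $\cE$ is concentrated in internal degree $1$.

(i)$\iff$(ii). The map \eqref{eq:socle} is equivariant for the homomorphism of algebras $\Ext{}Skk\to\Ext{}Rkk$ induced by $R\to S$. This homomorphism is an isomorphism onto the component of internal degree $0$, and all other components annihilate $\cE$.

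(ii)$\implies$(iii) is Proposition \ref{prop:bound}, and (iii)$\implies$(iv) is clear.

(iv)$\implies$(ii). Let $\cE'$ be the submodule of $\cE$ generated by the elements of cohomological degree less than $n$. Set $P=\Sigma^n\Hom_R(F_{<n+1},R)$. This is a minimal complex of finite free modules, concentrated in degrees $0,\dots,n$, with $\HH_0(P)=C$ and $P/P_{<n}=\Sigma^nR$. Define $P'$ by the exact sequence of complexes
\begin{equation}
\label{eq:truncation}
0\lra P'\lra P\lra C\lra0\,.
\end{equation}
Thus $\Sigma^{-n}P'$ is the soft truncation of $\Hom_R(F,R)$ that retains the cohomology $\cE^j$ for $j<n$. Let $\tau\col\Ext{}RkP\to\cE$ be the map induced by $P\to\Sigma^nR$. It is surjective, by Lemma \ref{lem:tensor}. We make two observations.

\smallskip
(a) \emph{The map $\tau$ sends the image of $\Ext{}Rk{P'}$ into $\cE'$.}

Indeed, let $R\to I$ be an injective resolution. In the derived category the projection $\Hom_R(F,R)\to\Hom_R(F_0,R)=R$ is isomorphic to the inclusion $\Hom_R(k,I)\to I$, whose source is a complex of $k$-vector spaces. Hence $\Sigma^{-n}P'$ is isomorphic to a direct sum of complexes $\Sigma^{-j}k$ with $j<n$. The morphism from each summand to $R$ is an element $\psi$ of $\cE^j$, and the map it induces on $\Ext{}Rk-$ has image $\psi\cdot\Ext{}Rkk$.

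\smallskip
(b) \emph{Let $G$ be a minimal graded free resolution of $C$, and $\kappa\col P\to G$ a graded morphism lifting $P\to C$. The map $\Ext{}Rk{P_{<n}}\to\Ext{}Rk{G_{<n}}$ induced by $\kappa$ is surjective in internal degree $1$.}

Indeed, the homology of $P'$ is concentrated in internal degree $1$, so $\Tor{}Rk{P'}$ is zero in internal degree $0$. By \eqref{eq:truncation} and the minimality of $P$ and $G$, the map $k\otimes_R\kappa$ is surjective in internal degree $0$. Lemma \ref{lem:tensor} identifies the map in (b) with $\cE\otimes_k(k\otimes_R\kappa_{<n})$, and $\cE$ is concentrated in internal degree $1$.

\smallskip
Now pick $\varphi\in\cE$, and choose $\theta\in\Ext{}RkP$ of internal degree $1$ with $\tau(\theta)=\varphi$. As $\kappa(P)\subseteq G_{<n+1}$, the image of $\theta$ in $\Ext{}RkC$ lies in $U(C)$. Condition (iv) and Proposition \ref{prop:syzygy} give $U(C)=U_n(C)$. In view of (b), there is then a class $\theta'\in\Ext{}RkP$ that comes from $\Ext{}Rk{P_{<n}}$ and has the same image in $\Ext{}RkC$ as $\theta$. By \eqref{eq:truncation}, the class $\theta-\theta'$ comes from $\Ext{}Rk{P'}$. Since $\tau(\theta')=0$, from (a) we obtain $\varphi=\tau(\theta-\theta')\in\cE'$. Thus $\cE=\cE'$.
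\end{proof}

For every local ring $R$ one has $U(R)=\Ext{}RkR\ne0$, and hence $\sigma(R)\ge1$. The theorem therefore determines Lescot's invariant:

\begin{corollary}
\label{cor:dual}
For every local ring $(S,\fn,k)$ there is an equality
\[
\sigma\big(S[z]/(z^2)\big)=1+\sup\{j\mid(\Ext{}SkS\otimes_{\Ext{}Skk}k)^j\ne0\}\,.
\]
In particular, this number is finite if and only if $\Ext{}SkS$ is finitely generated over $\Ext{}Skk$. \qed
\end{corollary}

\begin{notes}
Iyengar, Maitra, and Tribone \cite{IMT} ask whether $\Ext{}RkR$ is always finitely generated, as a positive answer would imply one to Lescot's question. Corollary \ref{cor:fg} answers their question in the negative. Corollary \ref{cor:dual} shows that the bound in Proposition \ref{prop:bound} is attained by the dual numbers over every local ring. It also shows that finite generation is forced whenever $\sigma$ is finite on a class of rings closed under adjoining an element of square zero.

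Theorem \ref{thm:dual} turns any failure of finite generation into a ring with infinite $\sigma$, but the module it provides varies with $n$. It is the construction in Sections \ref{sec:trivial} and \ref{sec:example} that produces one module for all $n$.
\end{notes}

\end{document}
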